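\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\ddeg}{\mathrm{ddeg}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\mc}{\mathrm{maxchain}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Wall}{\mathrm{Wall}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[The CDE property in all types]{The CDE property in all types:\\ a trace identity and the Gorenstein condition}
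\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce balanced elements of an arbitrary Coxeter group and prove that their weak order intervals have the coincidental down-degree expectations (CDE) property, with edge density given by a trace. This one identity contains Hopkins's theorem on skew vexillary permutations and Rush's theorem on minuscule lattices. It also reveals a geometric source of the CDE property. For every element $w$ of an affine Weyl group, with descents weighted by the Kac labels, both down-degree expectations on $[e,w]$ are at least half the maximal down-degree. Either one attains this bound if and only if $w$ satisfies the Gorenstein condition for Schubert varieties, and the $\mathbb{Q}$-Gorenstein condition already implies CDE. We deduce bounds and homomesies for rowmotion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

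Take a permutation $w\in\Sym_n$ whose longest increasing subsequence has $r$ letters. One can sample from the weak order interval $[e,w]$ uniformly, or by stopping a random reduced word of $w$ at a random time. We will see that either way the expected number of descents is at least $(n-r)/2$. One method attains this bound exactly when the other does, namely when every maximal increasing subsequence of $w$ has $r$ letters. This is the simplest case of a theorem that holds in every finite and affine Weyl group, and in which the last condition becomes the Gorenstein condition of Schubert geometry.

Agreement of the two expectations is the phenomenon that Reiner, Tenner, and Yong~\cite{RTY} named the CDE property. We need a version with weights.

\begin{definition}\label{def:cde}
Let $(W,S)$ be a Coxeter system with $S$ finite, and let $c=(c_s)_{s\in S}$ be positive real numbers with sum $|c|$. Put
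\[\ddeg_c(u)\coloneqq\sum_{s\in\Des(u)}c_s,\qquad \wt(s_1,\ldots,s_\ell)\coloneqq c_{s_1}\cdots c_{s_\ell}.\]
For $w\in W$, let $\uni$ be the uniform distribution on $[e,w]$. Let $\mc_c$ be the law of $s_1\cdots s_k$, where a reduced word $(s_1,\ldots,s_\ell)$ of $w$ is drawn with probability proportional to its weight and $k\in\{0,\ldots,\ell\}$ is uniform. The interval $[e,w]$ is \emph{$c$-CDE} if
\[\EE(\uni;\ddeg_c)=\EE(\mc_c;\ddeg_c).\]
We call the left side the \emph{edge density}. When all $c_s=1$ we drop $c$ from the notation, and recover the definition of~\cite{RTY}.
\end{definition}

The subject began with a computation of the genus of Brill--Noether curves~\cite{CLPT}, which amounts to the CDE property for the partitions inside a rectangle. Chan, Haddadan, Hopkins, and Moci~\cite{CHHM} replaced the rectangle by any balanced skew shape. They showed more: all \emph{toggle-symmetric} distributions have the same expected down-degree, a property now called tCDE. Minuscule lattices are tCDE by a case analysis of Hopkins~\cite{Hop17} and by a uniform argument of Rush~\cite{Rush}. Hopkins~\cite{Hop18} then left the distributive setting. He proved that $[e,w]$ is tCDE for skew vexillary permutations of balanced shape, which settled a conjecture of~\cite{RTY}.

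These results rely on diagrams or on minuscule weights. At the end of~\cite{Hop18} it is asked what should replace ``vexillary of balanced shape'' in other Coxeter groups, and whether tCDE still implies CDE there. We answer the second question and propose an answer to the first.

Let $V$ be the span of the simple roots $\alpha_s$, and let $\omega_s\in V^*$ be the dual basis. For any linear map $\Theta\colon V\to V$ and any $u\in W$, computing the trace in the basis $(u\alpha_s)$ gives
\begin{equation}\label{eq:trace}
\sum_{s\in S}\pair{u\omega_s}{\Theta u\alpha_s}=\tr\Theta .
\end{equation}
The left side has one term for each neighbor of $u$ in the Cayley graph. We call $w$ \emph{$c$-balanced} if, for some $\Theta$ and some scalar $\kappa$, these terms shifted by $\kappa c_s$ satisfy three local conditions (Definition~\ref{def:balanced}). The conditions form a linear system in $|S|^2+1$ unknowns.

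\begin{thm}\label{thm:intro_trace}
Let $W$ be any Coxeter group of finite rank. If $w\in W$ is $c$-balanced, then $[e,w]$ is $c$-tCDE, and hence $c$-CDE, with edge density $\kappa|c|+\tr\Theta$.
\end{thm}

The main theorems of~\cite{Hop18} and~\cite{Rush} are special cases. In particular, the rook statistics of~\cite{Hop18} are replaced by linear maps of rank one.

A different choice of $\Theta$ leads to our second main result. Let $W$ be an affine Weyl group and let $\delta=\sum_s c_s\alpha_s$ be the null root, so that the $c_s$ are the Kac labels. A \emph{wall} of $w$ is a positive root $\beta$ whose reflection $t_\beta$ satisfies $\ell(t_\beta w)=\ell(w)+1$. Say that $w$ is \emph{$\mathbb{Q}$-Gorenstein} if some $\lambda\in V^*$ takes the value $1$ on every wall, and \emph{Gorenstein} if $\lambda$ can be taken integral. In a finite Weyl group the latter is the criterion for the Schubert variety of codimension $\ell(w)$ indexed by $w$ to be Gorenstein~\cite{WY}; see Remark~\ref{rem:geometry}.

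\begin{thm}\label{thm:intro_gor}
Let $w$ be any element of an affine Weyl group, let $c$ be the Kac labels, and let $M$ be the maximum of $\ddeg_c$ on $[e,w]$.
\begin{enumerate}[\rm(a)]
\item If $w$ is $\mathbb{Q}$-Gorenstein, then $[e,w]$ is $c$-tCDE and $c$-CDE, with edge density $(|c|-\pair{\lambda}{\delta})/2$.
\item Both $\EE(\uni;\ddeg_c)$ and $\EE(\mc_c;\ddeg_c)$ are at least $M/2$.
\item The following are equivalent: $\EE(\uni;\ddeg_c)=M/2$; $\EE(\mc_c;\ddeg_c)=M/2$; the polynomial $\sum_{u\le w}q^{\ddeg_c(u)}$ is palindromic; $w$ is Gorenstein.
\end{enumerate}
\end{thm}

Every finite Weyl group is a parabolic subgroup of an affine one, so the theorem covers the finite exceptional types too. We prove it for a wider class of weights, along with an exact formula for the excess over $M/2$. For permutations, signed permutations, and affine types $A$ and $C$, the weights may all be taken equal to $1$. There we obtain the following.

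\begin{cor}\label{cor:intro_row}
Let $w$ be an affine permutation. The average down-degree along every rowmotion orbit of $[e,w]$ is at least $M/2$. If $w$ is $\mathbb{Q}$-Gorenstein, then down-degree is homomesic.
\end{cor}

Several ingredients have precedents. Rush's proof ends with the case of~\eqref{eq:trace} in which $\Theta$ is a multiple of the projection onto a minuscule weight. Weak order weighted by Kac labels is one of the dual graded graphs of Lam and Shimozono~\cite{LS}, and their proof of duality uses the invariance of $\delta$ as we do in Lemma~\ref{lem:minkowski}. Descents are weighted in the same way in the theory of alcoved polytopes~\cite{LP,BJ}. The parts of Theorem~\ref{thm:intro_gor}(b,c) that concern only the uniform distribution are in essence instances of Stanley's results on graded domains~\cite{Sta78,Sta91}; see also~\cite{Ste}. To our knowledge, the statements about reduced words and other toggle-symmetric distributions are new, as is the link between the Gorenstein and CDE properties.

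Two limitations should be stated. We do not prove a converse to Theorem~\ref{thm:intro_trace}, so we do not classify all tCDE intervals. Also, the weights in Theorem~\ref{thm:intro_gor} cannot be dropped (Example~\ref{ex:D4}).

Section~\ref{sec:background} fixes notation. Section~\ref{sec:toggle} treats toggle-symmetry with weights. Section~\ref{sec:balanced} proves Theorem~\ref{thm:intro_trace} and derives the earlier results from it. Section~\ref{sec:gor} proves Theorem~\ref{thm:intro_gor} and gives examples in every type. Section~\ref{sec:row} turns to rowmotion, and Section~\ref{sec:future} lists open problems.

\section{Background on roots and weak order}\label{sec:background}

\subsection{Roots}
References for this subsection are~\cite{BB,Kac}. The group $W$ acts on $V=\bigoplus_s\mathbb{R}\alpha_s$ by $s\alpha_t=\alpha_t-a_{st}\alpha_s$. Here either $a_{st}=-2\cos(\pi/m_{st})$, or $(a_{st})$ is a generalized Cartan matrix with Weyl group $W$. We call the second case \emph{crystallographic}. Then roots are integer combinations of the $\alpha_s$, and $\lambda\in V^*$ is \emph{integral} if it takes integer values on the $\alpha_s$.

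Every root is positive or negative, and positive roots correspond bijectively to reflections. If $\beta=u\alpha_s$, then $t_\beta=usu^{-1}$, and $t_\beta v=v-\pair{\beta^\vee}{v}\beta$, where
\begin{equation}\label{eq:coroot}
\beta^\vee=u\omega_s-us\omega_s .
\end{equation}

Let $N(u)$ be the set of positive roots $\beta$ with $u^{-1}\beta$ negative. Equivalently, $\ell(t_\beta u)<\ell(u)$. In a reduced word $(s_1,\ldots,s_\ell)$ of $u$, the \emph{root of the $k$th letter} is $s_1\cdots s_{k-1}\alpha_{s_k}$. These roots list $N(u)$ without repetition, and deleting the letter with root $\beta$ leaves a word for $t_\beta u$.

We write $\le$ for right weak order, so $u\le w$ if and only if $N(u)\subseteq N(w)$. The descent set $\Des(u)$ consists of the $s$ with $u\alpha_s$ negative. If $s\notin\Des(u)$, then $N(us)=N(u)\cup\{u\alpha_s\}$.

\subsection{Steps, exits, and walls}
Fix $w\in W$. A pair $(u,s)$ with $u\le w$ and $s\in S$ is of exactly one of three kinds:
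\begin{itemize}
\item a \emph{down-step}, if $s\in\Des(u)$;
\item an \emph{up-step}, if $u\alpha_s\in N(w)$, that is, if $u<us\le w$;
\item an \emph{exit}, if $u\alpha_s$ is positive and not in $N(w)$, that is, if $us\not\le w$.
\end{itemize}
The \emph{root} of an up-step or exit $(u,s)$ is $u\alpha_s$. Let $\Wall(w)$ be the set of positive roots $\beta$ with $\ell(t_\beta w)=\ell(w)+1$.

\begin{lemma}\label{lem:walls}
The walls of $w$ are exactly the roots of the exits.
\end{lemma}
\begin{proof}
Let $(u,s)$ be an exit with root $\beta$, and write $w=uz$ with lengths adding. Then $t_\beta w=usz$ has length at most $\ell(w)+1$. Its length exceeds $\ell(w)$ because $\beta\notin N(w)$.

Conversely, let $\beta$ be a wall. A reduced word of $t_\beta w$ has a letter $s$ with root $\beta$, and deleting it leaves a reduced word of $w$. If $u$ is the product of the letters before it, then $(u,s)$ is an exit with root $\beta$.
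\end{proof}

\subsection{The canonical edge labeling}
The interval $[e,w]$ is a semidistributive lattice~\cite[\S8]{RS}. So for an up-step $(u,s)$ with root $\beta$, the set
\[\{z\colon u\vee z=us\}=\{z\le us\colon \beta\in N(z)\}\]
has a least element $\gamma(u,s)$. This is the canonical labeling of~\cite{Bar} used in~\cite{Hop18}. A down-step $(u,s)$ receives the label of the up-step $(us,s)$.

\begin{lemma}\label{lem:labels}
\begin{enumerate}[\rm(a)]
\item If $(u,s)$ and $(u',s')$ are up-steps with the same root and $u\le u'$, then they have the same label.
\item If $(u,s)$ is an up-step with label $p$, then $p$ has a unique descent $t$. The up-step $(pt,t)$ has the same root as $(u,s)$, and $pt\le u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta=u\alpha_s$. In (a) we have $us\le u's'$, so $\gamma(u',s')\le\gamma(u,s)\le us$. Thus $\gamma(u',s')$ belongs to the set whose least element is $\gamma(u,s)$, and the two are equal.

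In (b), minimality of $p$ gives $\beta\notin N(pt)$ for every descent $t$ of $p$. Hence $p\alpha_t=-\beta$, which determines $t$. Finally $N(pt)=N(p)\setminus\{\beta\}\subseteq N(u)$.
\end{proof}

In particular, a label $p$ determines the root $\beta_p$ of every up-step carrying it. So each label occurs at most once at a given element $u$.

\section{Toggle-symmetric distributions with weights}\label{sec:toggle}

For a label $p$, define $\T^c_p\colon[e,w]\to\mathbb{R}$ by
\[\T^c_p(u)\coloneqq\begin{cases}c_s&\text{if $(u,s)$ is an up-step with label $p$,}\\-c_s&\text{if $(u,s)$ is a down-step with label $p$,}\\0&\text{if no step at $u$ has label $p$.}\end{cases}\]

\begin{definition}
A probability distribution $\mu$ on $[e,w]$ is \emph{$c$-toggle-symmetric} if $\EE(\mu;\T^c_p)=0$ for all $p$. The interval $[e,w]$ is \emph{$c$-tCDE} if $\EE(\mu;\ddeg_c)$ is the same for all such $\mu$.
\end{definition}

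For $c\equiv1$ these are the definitions of~\cite{Hop18}. There the next proposition is proved for symmetric groups, and an extension to finite simplicial arrangements, suggested by Barnard, is mentioned. Our proof uses the two reduced subwords of a nearly reduced word; compare~\cite{RTY,You}.

\begin{prop}\label{prop:symmetric}
In every Coxeter group and for all weights $c$, the distributions $\uni$ and $\mc_c$ on $[e,w]$ are $c$-toggle-symmetric. Hence $c$-tCDE implies $c$-CDE.
\end{prop}
\begin{proof}
An edge $u\lessdot us$ with label $p$ contributes $c_s$ to $\T_p^c(u)$ and $-c_s$ to $\T_p^c(us)$. This settles the uniform distribution.

For $\mc_c$, consider triples $(\mathbf r,u,s)$, where $\mathbf r$ is a reduced word of $w$, the element $u$ is the product of a prefix of $\mathbf r$, and $(u,s)$ is a step with label $p$. Give the triple the weight $\wt(\mathbf r)c_s$. We need a weight-preserving bijection from the triples with a down-step to the triples with an up-step. Bold letters denote words, and the corresponding plain letters denote their products.

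Let $(u,s)$ be a down-step, and put $\beta=\beta_p\in N(u)$. Write $\mathbf r=\mathbf x\,t\,\mathbf y\,\mathbf z$, where the letter $t$ has root $\beta$ and $u=xty$. Then $us=t_\beta u=xy$. Therefore $\mathbf r'=\mathbf x\,\mathbf y\,s\,\mathbf z$ is a word for $w$, and it is reduced because it has the same length as $\mathbf r$. The up-steps $(x,t)$ and $(xy,s)$ both have root $\beta$, and $x\le xy$. By Lemma~\ref{lem:labels}(a), $(x,t)$ has label $p$. Send $(\mathbf r,u,s)$ to $(\mathbf r',x,t)$. Clearly $\wt(\mathbf r)c_s=\wt(\mathbf r')c_t$.

Conversely, let $(\mathbf r',x,t)$ be a triple with an up-step. Since $\beta\in N(w)\setminus N(x)$, we can write $\mathbf r'=\mathbf x\,\mathbf y\,s\,\mathbf z$, where the letter $s$ has root $\beta$. Then $xys=t_\beta xy=xty$, so $\mathbf r=\mathbf x\,t\,\mathbf y\,\mathbf z$ is a reduced word of $w$. By Lemma~\ref{lem:labels}(a) again, $(xty,s)$ is a down-step with label $p$. The two constructions are mutually inverse.
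\end{proof}

\section{Balanced elements are tCDE}\label{sec:balanced}

\subsection{The trace criterion}
Given a linear map $\Theta\colon V\to V$ and $\kappa\in\mathbb{R}$, put
\[\theta(u,s)\coloneqq\kappa c_s+\pair{u\omega_s}{\Theta u\alpha_s}.\]

\begin{definition}\label{def:balanced}
The element $w$ is \emph{$c$-balanced} if $\Theta$ and $\kappa$ can be chosen so that:
\begin{enumerate}[(B1)]
\item $\theta(u,s)=0$ for every exit $(u,s)$;
\item $\theta(u,s)+\theta(us,s)=c_s$ for every up-step $(u,s)$;
\item $\theta(u,s)/c_s=\theta(u',s')/c_{s'}$ whenever $(u,s)$ and $(u',s')$ are up-steps with the same root and $u\le u'$.
\end{enumerate}
\end{definition}

By~\eqref{eq:coroot}, an up-step with root $\beta$ satisfies
\begin{equation}\label{eq:edge}
\theta(u,s)+\theta(us,s)=2\kappa c_s+\pair{\beta^\vee}{\Theta\beta}.
\end{equation}
So for $c\equiv1$ and $\kappa=0$, condition (B2) says that $\pair{\beta^\vee}{\Theta\beta}=1$ for all $\beta\in N(w)$.

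\begin{example}
The longest element of a finite Coxeter group has no exits. It is $c$-balanced for every $c$, with $\Theta=0$ and $\kappa=1/2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:intro_trace}]
By (B3) and Lemma~\ref{lem:labels}(b), there are numbers $b_p$ such that $\theta(u,s)=c_sb_p$ for every up-step with label $p$. By (B2), $\theta(u,s)=c_s-c_sb_p$ for every down-step with label $p$. Exits contribute nothing, by (B1). Summing over $s$ and applying~\eqref{eq:trace}, we find
\[\ddeg_c(u)+\sum_p b_p\T^c_p(u)=\sum_{s\in S}\theta(u,s)=\kappa|c|+\tr\Theta\]
for all $u\le w$. Now take expectations and use Proposition~\ref{prop:symmetric}.
\end{proof}

In the rest of this section $c\equiv1$ and $\kappa=0$.

\subsection{Skew vexillary permutations}
Let $W=\Sym_n$, with $\alpha_k=e_k-e_{k+1}$. Write $I(u)$ for the set of pairs $(x,y)$ with $x<y$ and $y$ to the left of $x$ in $u=u_1\cdots u_n$. Then $N(u)=\{e_x-e_y\colon(x,y)\in I(u)\}$. Following~\cite{Hop18}, call $(i,j)\in I(w)$ \emph{cross-saturated} if $A\times B\subseteq I(w)$, where
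\[A\coloneqq\{x\colon(x,j)\in I(w)\},\qquad B\coloneqq\{y\colon(i,y)\in I(w)\}.\]
In that case $i\in A$, $j\in B$, and every element of $A$ is smaller than every element of $B$. Let $\chi$ be the linear functional with $\chi(e_z)=1$ for $z\in A$ and $\chi(e_z)=0$ otherwise. Define
\[\Theta_{ij}v\coloneqq\chi(v)\,(e_i-e_j).\]
This map has trace $1$.

\begin{lemma}\label{lem:rook}
Let $(i,j)$ be cross-saturated. Then $\Theta_{ij}$ satisfies {\rm(B1)} and {\rm(B3)}, and for $\beta=e_x-e_y\in N(w)$ we have
\[\pair{\beta^\vee}{\Theta_{ij}\beta}=\mathbf 1_{x=i}+\mathbf 1_{y=j}.\]
\end{lemma}
\begin{proof}
We have $\theta(u,s_k)=n_k(u)\,\chi(e_{u_k}-e_{u_{k+1}})$, where
\[n_k(u)=\mathbf 1_{i\in\{u_1,\ldots,u_k\}}-\mathbf 1_{j\in\{u_1,\ldots,u_k\}}.\]

We first claim that every letter $z$ lying between $i$ and $j$ in some $u\le w$ belongs to $A\cup B$. If the order in $u$ is $j,z,i$, then $(z,j)$ or $(i,z)$ lies in $I(u)\subseteq I(w)$. Suppose the order is $i,z,j$. In $w$ the letter $j$ precedes $i$, so $z$ precedes $i$ or follows $j$. A pair that changes order from $u$ to $w$ lies in $I(w)\setminus I(u)$. Thus $(i,z)\in I(w)$ in the first case and $(z,j)\in I(w)$ in the second. This proves the claim.

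If $\theta(u,s_k)\neq0$, then $u_k$ and $u_{k+1}$ lie weakly between $i$ and $j$, and exactly one of them is in $A$. By the claim the other is in $B$. They therefore form a pair in $I(w)$, so $(u,s_k)$ is not an exit. This is (B1).

For (B3), take up-steps at $u\le u'$ with root $e_x-e_y$. If $\theta$ vanishes on both, we are done. Otherwise $x\in A$ and $y\in B$. It suffices to show that no $z\in\{i,j\}\setminus\{x,y\}$ lies on different sides of the adjacent letters $xy$ in $u$ and in $u'$. Such a $z$ would be inverted in $w$ with both $x$ and $y$, and would satisfy $z<x$ or $z>y$. If $z=i$, then $z<y$, so $(i,x)\in I(w)$ and $x\in B$. If $z=j$, then $z>x$, so $(y,j)\in I(w)$ and $y\in A$. Both contradict $A\cap B=\varnothing$.

Finally,
\[\pair{\beta^\vee}{\Theta_{ij}\beta}=\chi(\beta)\,(\mathbf 1_{x=i}+\mathbf 1_{y=j}-\mathbf 1_{x=j}-\mathbf 1_{y=i}).\]
If $x=i$ or $y=j$, then $(x,y)\in A\times B$, so $\chi(\beta)=1$ and the last two indicators vanish. If $x=j$, then $x,y\in B$ by transitivity of $I(w)$. If $y=i$, then likewise $x,y\in A$. In these two cases $\chi(\beta)=0$.
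\end{proof}

\begin{cor}[{Hopkins~\cite{Hop18}}]
A skew vexillary permutation of balanced shape, of height $a$ and width $b$, is balanced with $\tr\Theta=ab/(a+b)$.
\end{cor}
\begin{proof}
By~\cite[\S5.3]{Hop18}, there are integers $m_{ij}$, supported on the cross-saturated pairs of $I(w)$, that sum to $a$ along each nonempty row of $I(w)$, to $b$ along each nonempty column, and to $ab$ in total. Take $\Theta=\frac1{a+b}\sum m_{ij}\Theta_{ij}$, and apply Lemma~\ref{lem:rook} and~\eqref{eq:edge}.
\end{proof}

\subsection{Minuscule lattices}
Let $W$ be a finite simply laced Weyl group. Identify $V$ with $V^*$ by the invariant form for which $(\alpha_s,\alpha_s)=2$. Let $\omega$ be a minuscule weight, and let $w$ be the element with $N(w)=\{\beta\colon(\omega,\beta)=1\}$. Then $[e,w]$ is a minuscule lattice, and every minuscule lattice arises in this way.

\begin{cor}[{Hopkins~\cite{Hop17}, Rush~\cite{Rush}}]
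This $w$ is balanced with $\tr\Theta=(\omega,\omega)$.
\end{cor}
\begin{proof}
Take $\Theta v=(\omega,v)\,\omega$. A positive root outside $N(w)$ is orthogonal to $\omega$, which gives (B1). Equation~\eqref{eq:edge} gives (B2).

For (B3), write $u'=uz$. Then $u's'=usz$, and lengths add in both factorizations. For $\eta\in N(z)$, both $u\eta$ and $us\eta$ lie in $N(w)$. Their difference is $(\alpha_s,\eta)\,u\alpha_s$, and pairing it with $\omega$ gives $(\alpha_s,\eta)=0$. By induction along a reduced word of $z$, every letter of $z$ differs from $s$ and commutes with $s$. So $z$ fixes $\alpha_s$ and $\omega_s$. Hence $s'=s$ and $u'\omega_{s'}=u\omega_s$.
\end{proof}

\section{Gorenstein elements}\label{sec:gor}

\subsection{Harmonic weights}
Put $\delta\coloneqq\sum_sc_s\alpha_s$. Call $c$ \emph{harmonic for $w$} if $\delta$ is fixed by every simple reflection occurring in $w$. Then $u\delta=\delta$ for all $u\le w$. The main examples are the following.
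\begin{enumerate}[(i)]
\item $W$ is affine and $c$ is given by the Kac labels. These all equal $1$ for $A_n^{(1)}$, and also for $D^{(2)}_{n+1}$, whose Weyl group is of affine type $C$.
\item $w\in\Sym_n$, inside the symmetric group on $\{0,\ldots,n+1\}$, with $c\equiv1$. Here $\delta=e_0-e_{n+1}$.
\item $w\in\Sym_n\subset\Sym_{n+1}$, with $c_{s_k}=k$. Here $\delta=e_1+\cdots+e_n-ne_{n+1}$.
\item $w\in B_n\subset B_{n+1}$, with simple roots $e_1$ and $e_{k+1}-e_k$, and $c\equiv1$. Here $\delta=e_{n+1}$.
\item $w\in D_n\subset D_{n+1}$, with weight $1/2$ on the two fork nodes and $1$ elsewhere. Again $\delta=e_{n+1}$.
\end{enumerate}
The terms $\mathbb{Q}$-Gorenstein and Gorenstein are defined as in Section~\ref{sec:intro}. They refer to the walls of $w$ in the ambient group $W$.

\begin{remark}\label{rem:geometry}
Let $W$ be finite, and regard the $\alpha_s$ as coroots. The Schubert variety of codimension $\ell(w)$ indexed by $w$ is Gorenstein if and only if the sum of its Schubert divisors is Cartier. By the Chevalley formula, this means that some integral weight takes the value $1$ on $w^{-1}\beta$ for every wall $\beta$. See~\cite[\S2.1]{WY}, where the argument is written out in type $A$ and noted to hold in general. Applying $w$ to that weight gives our condition. No geometry is used in the proofs below.
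\end{remark}

\begin{prop}\label{prop:qgor}
Let $c$ be harmonic for $w$, and suppose $\lambda\in V^*$ takes the value $1$ on every wall. Then $w$ is $c$-balanced, and $[e,w]$ has edge density $(|c|-\pair{\lambda}{\delta})/2$.
\end{prop}
\begin{proof}
Take $\kappa=1/2$ and $\Theta v=-\frac12\pair{\lambda}{v}\delta$. Since $\pair{u\omega_s}{\delta}=c_s$ for $u\le w$, we have
\[\theta(u,s)=\frac{c_s}{2}\bigl(1-\pair{\lambda}{u\alpha_s}\bigr).\]
Condition (B1) follows from Lemma~\ref{lem:walls}, and (B2) and (B3) are immediate. The trace of $\Theta$ is $-\frac12\pair{\lambda}{\delta}$.
\end{proof}

\begin{example}\label{ex:D4}
In type $D_4^{(1)}$ the central node $s_2$ has Kac label $2$, and the four leaves have label $1$. Let $w=s_0s_2s_1s_3s_4$. This is the Gorenstein element $w_3$ of Proposition~\ref{prop:families} below. Its interval is a chain $e\lessdot s_0\lessdot s_0s_2$ topped by a cube, and
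\[\sum_{u\le w}q^{\ddeg_c(u)}=1+4q+4q^2+q^3.\]
Along every maximal chain, $\ddeg_c$ takes the values $0,1,2,1,2,3$. So both expectations equal $3/2$. Without weights they are $7/5$ and $4/3$.
\end{example}

\subsection{The expected down-degree of an arbitrary element}
For a distribution $\mu$ on $[e,w]$ and a wall $\beta$, put
\[\pi_\mu(\beta)\coloneqq\sum_{\text{exits $(u,s)$ with root $\beta$}}c_s\,\mu(u).\]
This is positive whenever $\mu$ has full support, as $\uni$ and $\mc_c$ do.

\begin{lemma}\label{lem:minkowski}
Let $c$ be harmonic for $w$, and let $\mu$ be $c$-toggle-symmetric. Then
\[2\,\EE(\mu;\ddeg_c)=|c|-\sum_{\beta\in\Wall(w)}\pi_\mu(\beta)\qquad\text{and}\qquad\sum_{\beta\in\Wall(w)}\pi_\mu(\beta)\,\beta=\delta .\]
\end{lemma}
\begin{proof}
Fix $u\le w$, and sort the pairs $(u,s)$ into their three kinds. This gives
\begin{align*}
|c|&=2\,\ddeg_c(u)+\sum_p\T_p^c(u)+\sum_{(u,s)\text{ an exit}}c_s,\\
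\delta=u\delta=\sum_sc_s\,u\alpha_s&=\sum_p\T_p^c(u)\,\beta_p+\sum_{(u,s)\text{ an exit}}c_s\,u\alpha_s .
\end{align*}
Take expectations.
\end{proof}

\begin{remark}
Let $R_c(v)$ be the total weight of the reduced words of $v$. The deletion in the proof of Lemma~\ref{lem:walls} shows that
\[\pi_{\mc_c}(\beta)=\frac{R_c(t_\beta w)}{(\ell(w)+1)\,R_c(w)}.\]
So for $\mc_c$, the second identity of Lemma~\ref{lem:minkowski} is a Chevalley-type rule for reduced words. For $\uni$ it is a form of Minkowski's relation among the facets of a convex polyhedron.
\end{remark}

Now assume that we are in the crystallographic case. For $u\le w$, consider functionals $\nu=\sum_sn_s\,u\omega_s$ with nonnegative integers $n_s$. Call $\nu$ \emph{lower at $u$} if $n_s\ge1$ for all $s\in\Des(u)$, and \emph{upper at $u$} if $n_s\ge1$ for all $s\notin\Des(u)$. Let $C$ be the set of integral functionals that are at least $0$ on every wall, and let $C^\circ$ be the set of those that are at least $1$ on every wall. The next lemma is a version of the usual decomposition of $P$-partitions; compare~\cite{Ste}.

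\begin{lemma}\label{lem:cone}
The set $C$ is the disjoint union, over $u\le w$, of the sets of functionals that are lower at $u$. The set $C^\circ$ is the disjoint union, over $u\le w$, of the sets of functionals that are upper at $u$.
\end{lemma}
\begin{proof}
Let $\beta$ be a positive root. If $\beta\notin N(u)$, then $u^{-1}\beta$ is positive. Its support is not contained in $\Des(u)$, since otherwise $\beta$ would be negative. If $\beta\in N(u)$, then $-u^{-1}\beta$ is positive, and for the same kind of reason its support meets $\Des(u)$. Consequently
\begin{align*}
N(u)&=\{\beta>0\colon\pair{\nu}{\beta}<0\}&&\text{if $\nu$ is lower at $u$,}\\
N(u)&=\{\beta>0\colon\pair{\nu}{\beta}\le0\}&&\text{if $\nu$ is upper at $u$.}
\end{align*}
This proves disjointness. No wall lies in $N(u)$, so it also shows that the unions are contained in $C$ and $C^\circ$.

Let $\nu\in C$, and put $X=\{\beta\in N(w)\colon\pair{\nu}{\beta}<0\}$. Choose $u\le w$ so that the symmetric difference of $N(u)$ and $X$ is as small as possible. We have $\nu=\sum_sn_s\,u\omega_s$ with $n_s=\pair{\nu}{u\alpha_s}$. For a down-step, minimality gives $-u\alpha_s\in X$, so $n_s\ge1$. For an up-step it gives $u\alpha_s\notin X$, so $n_s\ge0$. For an exit, $n_s\ge0$ because $\nu\in C$. Thus $\nu$ is lower at $u$.

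For $\nu\in C^\circ$, run the same argument with $X=\{\beta\in N(w)\colon\pair{\nu}{\beta}\le0\}$. It gives $n_s\ge0$ for down-steps, and $n_s\ge1$ for up-steps and exits.
\end{proof}

Let $M$ be the maximum of $\ddeg_c$ on $[e,w]$. Choose $u_0\le w$ attaining it, and put
\[\lambda_0\coloneqq\sum_{s\notin\Des(u_0)}u_0\omega_s,\qquad F(q)\coloneqq\sum_{u\le w}q^{\ddeg_c(u)}.\]

\begin{thm}\label{thm:gor}
In the crystallographic case, let $c$ be harmonic for $w$. Then every $c$-toggle-symmetric distribution $\mu$ on $[e,w]$ satisfies
\begin{equation}\label{eq:excess}
\EE(\mu;\ddeg_c)=\frac M2+\frac12\sum_{\beta\in\Wall(w)}\pi_\mu(\beta)\bigl(\pair{\lambda_0}{\beta}-1\bigr),
\end{equation}
and every term of the sum is nonnegative. Moreover, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\EE(\mu;\ddeg_c)=M/2$ for every $c$-toggle-symmetric $\mu$;
\item $\EE(\mu;\ddeg_c)=M/2$ for some $c$-toggle-symmetric $\mu$ with full support;
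\item $w$ is Gorenstein;
\item $F(q)=q^MF(1/q)$.
\end{enumerate}
\end{thm}
\begin{proof}
The functional $\lambda_0$ is upper at $u_0$. By Lemma~\ref{lem:cone}, $\pair{\lambda_0}{\beta}\ge1$ for every wall $\beta$. Also $\pair{\lambda_0}{\delta}=|c|-M$. Pairing the second identity of Lemma~\ref{lem:minkowski} with $\lambda_0$ gives
\[|c|=M+\sum_\beta\pi_\mu(\beta)\pair{\lambda_0}{\beta}.\]
Substituting this into the first identity gives~\eqref{eq:excess}.

(1)$\Rightarrow$(2): Take $\mu=\uni$.

(2)$\Rightarrow$(3): All the $\pi_\mu(\beta)$ are positive. So~\eqref{eq:excess} forces the integral functional $\lambda_0$ to take the value $1$ on every wall.

(3)$\Rightarrow$(4): Let $\lambda$ be integral with value $1$ on every wall. Then $C^\circ=\lambda+C$. For $0<q<1$, Lemma~\ref{lem:cone} and the equality $\pair{u\omega_s}{\delta}=c_s$ give
\begin{equation}\label{eq:series}
\sum_{\nu\in C}q^{\pair{\nu}{\delta}}=\frac{F(q)}{\prod_s(1-q^{c_s})},\qquad\sum_{\nu\in C^\circ}q^{\pair{\nu}{\delta}}=\frac{q^{|c|}F(1/q)}{\prod_s(1-q^{c_s})}.
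\end{equation}
Hence $q^{|c|}F(1/q)=q^{\pair{\lambda}{\delta}}F(q)$. Comparing lowest exponents shows that $\pair{\lambda}{\delta}=|c|-M$, and (4) follows.

(4)$\Rightarrow$(1): By symmetry, $\EE(\uni;\ddeg_c)=M/2$. As above, $\lambda_0$ then takes the value $1$ on every wall. So the sum in~\eqref{eq:excess} vanishes for every $\mu$.
\end{proof}

Theorem~\ref{thm:intro_gor} follows from Theorems~\ref{thm:intro_trace} and~\ref{thm:gor} together with Propositions~\ref{prop:symmetric} and~\ref{prop:qgor}.

\subsection{Permutations}
For $w\in\Sym_n$, let $P_w$ be the poset on $\{1,\ldots,n\}$ in which $x\prec y$ when $x<y$ and $x$ precedes $y$ in $w$. Its chains are the increasing subsequences of $w$, and its linear extensions are the elements of $[e,w]$. Two comparable elements of a poset are adjacent in some linear extension exactly when they form a cover relation.

\begin{cor}\label{cor:perm}
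Let the longest increasing subsequence of $w\in\Sym_n$ have $r$ letters. Under every toggle-symmetric distribution on $[e,w]$, the expected number of descents is at least $(n-r)/2$. For a distribution with full support, such as $\uni$ or $\mc$, equality holds if and only if all maximal increasing subsequences of $w$ have $r$ letters.
\end{cor}
\begin{proof}
Use the harmonic weights (ii). Adjoin a minimum $0$ and a maximum $n+1$ to $P_w$. The walls are the roots $e_x-e_y$ with $y$ covering $x$ in the enlarged poset. So $w$ is Gorenstein exactly when this poset is graded.

Up to an additive constant, the elements of $C^\circ$ are the strictly decreasing integer functions on the enlarged poset. The least value of $\pair{\nu}{\delta}$ among them is $r+1$. By~\eqref{eq:series} it also equals $|c|-M=n+1-M$. Thus $M=n-r$, and Theorem~\ref{thm:gor} applies.
\end{proof}

Dominant permutations need not be CDE. But all of them are $c$-CDE for the weights (iii), which are the weights in Macdonald's reduced word identity~\cite{Mac}. For these weights $\ddeg_c$ is the major index.

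\begin{cor}
Let $w$ be a dominant permutation of any shape. Draw a reduced word $(s_{k_1},\ldots,s_{k_\ell})$ of $w$ with probability proportional to $k_1\cdots k_\ell$, and stop it at a uniformly random time. The expected major index of the result equals the average major index on $[e,w]$.
\end{cor}
\begin{proof}
The walls correspond to the cover relations of $P_w$ with a maximum $n+1$ adjoined. Two upper covers of one element would give a $132$ pattern in $w$, and dominant permutations avoid $132$. So the Hasse diagram is a tree rooted at $n+1$. Let $\lambda(e_x)$ be the distance from $x$ to the root, and apply Proposition~\ref{prop:qgor}.
\end{proof}

\subsection{Families in every affine type}
Let $\Phi_0$ be a finite irreducible crystallographic root system, with simple roots $\alpha_1,\ldots,\alpha_n$ and Coxeter number $h$. Let $W$ be the Weyl group of its untwisted affinization, and let $c$ be the Kac labels. Then $|c|=h$, and the highest root of $\Phi_0$ has height $h-1$. The positive roots are $\beta+k\delta$ for $k\ge0$ and $k\delta-\beta$ for $k\ge1$, where $\beta\in\Phi_0^+$.

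Elements of $W$ correspond to alcoves in $\{x\in V^*\colon\pair{x}{\delta}=1\}$, and $N(u)$ is the set of positive roots that are negative on the alcove of $u$. Fix positive integers $p$ and $m$, and a small $\varepsilon>0$. Let $w_p$ be the element whose alcove contains the point with $\pair{x}{\alpha_i}=1/p+\varepsilon$ for $1\le i\le n$. Let $v_m$ be defined in the same way with $\pair{x}{\alpha_i}=m-\varepsilon$. Then
\begin{align*}
N(w_p)&=\{k\delta-\beta\colon\beta\in\Phi_0^+,\ 1\le k\le\lfloor\hgt(\beta)/p\rfloor\},\\
N(v_m)&=\{k\delta-\beta\colon\beta\in\Phi_0^+,\ 1\le k<m\,\hgt(\beta)\}.
\end{align*}

\begin{prop}\label{prop:families}
If $p$ divides $h$, then $w_p$ is Gorenstein, and $[e,w_p]$ is $c$-CDE with edge density $(h-p)/2$. For every $m$, the element $v_m$ is $\mathbb{Q}$-Gorenstein, and $[e,v_m]$ is $c$-CDE with edge density $h/2-1/m$.
\end{prop}
\begin{proof}
Let $w$ be either element. A wall $u\alpha_s$ cannot be a sum of two vectors each of which is $\delta$ or a positive root outside $N(w)$. Indeed, applying $u^{-1}$ would write $\alpha_s$ as a sum of two nonzero vectors with nonnegative integer coordinates. It follows that every wall is either some $\alpha_i$ with $1\le i\le n$, or a root $k\delta-\beta$ in which $k\ge1$ is minimal subject to $k\delta-\beta\notin N(w)$.

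For $w_p$ this minimal value is $k=\lfloor\hgt(\beta)/p\rfloor+1$. Suppose $p$ does not divide $\hgt(\beta)+1$. Then $\beta$ is not the highest root, so some $\beta+\alpha_i$ is a root, and it has the same minimal $k$. The decomposition $k\delta-\beta=(k\delta-\beta-\alpha_i)+\alpha_i$ shows that $k\delta-\beta$ is not a wall. So every wall $k\delta-\beta$ has $\hgt(\beta)=kp-1$. Take $\pair{\lambda}{\alpha_i}=1$ for $1\le i\le n$ and $\pair{\lambda}{\delta}=p$. This $\lambda$ is integral and takes the value $1$ on every wall.

For $v_m$ the minimal value is $k=m\,\hgt(\beta)$, which is additive in $\beta$. So $k\delta-\beta$ can be a wall only if $\beta$ is simple. Take $\pair{\lambda}{\alpha_i}=1$ and $\pair{\lambda}{\delta}=2/m$.

In both cases Proposition~\ref{prop:qgor} finishes the proof.
\end{proof}

In type $E_8^{(1)}$, for instance, the elements $v_m$ give infinitely many $c$-CDE intervals, with edge densities $15-1/m$.

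\section{Down-degree homomesy for rowmotion}\label{sec:row}

Throughout this section $c\equiv1$. \emph{Rowmotion} on $[e,w]$ sends $u$ to the unique element whose down-steps carry the labels of the up-steps at $u$. It is a bijection~\cite{Bar,TW}. Each label therefore occurs equally often on up-steps and on down-steps along an orbit. In other words, the uniform distribution on an orbit is toggle-symmetric. This observation is due to Striker~\cite{Str} for distributive lattices and to Hopkins~\cite{Hop18} for semidistributive ones. A statistic is \emph{homomesic} if it has the same average on all orbits.

\begin{cor}\label{cor:row}
Let $w$ be an element of a Coxeter group of finite rank.
\begin{enumerate}[\rm(a)]
\item If $w$ is balanced, then $\ddeg$ is homomesic under rowmotion on $[e,w]$, with average $\kappa|S|+\tr\Theta$.
\item In the crystallographic case, suppose that $c\equiv1$ is harmonic for $w$. Then every orbit has average down-degree at least $M/2$. All orbits have average $M/2$ if and only if $w$ is Gorenstein.
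\end{enumerate}
\end{cor}
\begin{proof}
Part (a) follows from Theorem~\ref{thm:intro_trace}. Part (b) follows from Theorem~\ref{thm:gor}, since $\uni$ is a convex combination of the orbit distributions.
\end{proof}

Part (b) applies to all permutations and signed permutations, and to all elements of affine types $A$ and $C$. Together with Proposition~\ref{prop:qgor}, the corollary gives Corollary~\ref{cor:intro_row}.

\begin{example}
In type $A_2^{(1)}$ we have $w_1=s_0s_1s_2s_1$. Its interval consists of $e$ and a hexagon with bottom element $s_0$. Rowmotion has two orbits:
\[e\mapsto s_0\mapsto w_1\mapsto e,\qquad s_0s_1\mapsto s_0s_1s_2\mapsto s_0s_2\mapsto s_0s_2s_1\mapsto s_0s_1 .\]
The down-degrees are $0,1,2$ on the first and $1,1,1,1$ on the second. Both averages equal $(h-p)/2=1$.
\end{example}

\section{Future directions}\label{sec:future}

\subsection{A converse to the trace criterion}
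Let $W$ be a finite simply laced Weyl group. If $[e,w]$ is tCDE, must $w$ be balanced? Theorem~\ref{thm:gor} gives a converse only for harmonic weights and edge density $M/2$. A general converse would reduce the classification of tCDE intervals, exceptional types included, to a linear system in $|S|^2+1$ unknowns.

\subsection{Geometry of the other balanced elements}
Let $w$ be skew vexillary of balanced shape, with height $a$ and width $b$. Its edge density $ab/(a+b)$ need not be a half-integer, so $w$ need not be Gorenstein for the weights (ii). Is there a property of Schubert varieties that corresponds to being balanced?

\subsection{Rowmotion with weights}
Rowmotion preserves edge labels, but two edges with the same label can involve different simple reflections. So the argument of Section~\ref{sec:row} does not extend to general weights. Is there a natural bijection on $[e,w]$ whose orbits are toggle-symmetric for the Kac labels? By Theorem~\ref{thm:intro_gor}, it would yield homomesies in every affine type.

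\end{document}
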